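\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, mathtools, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\pagestyle{plain}
\title{Polynomials supported on degeneracy loci:\\ Solution of Pragacz's minimality problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomials in Chern classes that are universally supported on the rank $\leq r$ locus of a generic, symmetric, or skew-symmetric map of vector bundles form an ideal. For a target bundle of rank $n$, [P.~Pragacz, 1988] generated each of the three ideals by $\binom{n}{r}$ Schur $S$-, $Q$-, or $P$-polynomials. Minimality of these lists was recorded as an open problem in [P.~Pragacz, 1996], which also asks for additive bases of the symmetric and skew-symmetric ideals. We solve both problems over the integers. The generic list is minimal, as predicted. The other two are redundant for every $r>0$. We extract minimal sublists, which lowers the worst-case number of generators from roughly $2^n$ to roughly $2^{n/2}$. The proof identifies the skew-symmetric ideal, after an inhomogeneous change of variables, with a generic one of half the size.
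\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\varphi:F\to E$ be a map of vector bundles of ranks $m$ and $n$ on a complex variety $M$. For $0\leq r<\min(m,n)$, its \emph{degeneracy locus} is
\[D_r(\varphi)=\{x\in M\mid \rank\varphi(x)\leq r\}.\]
We put $k\coloneqq n-r$. Write $A$ and $B$ for the sets of Chern roots of $E$ and $F$, and $\Lambda(X)$ for the ring of symmetric polynomials in a finite set of variables $X$, with integer coefficients. Polynomials in the Chern classes are then elements of
\[R_n\coloneqq\Lambda(A)=\Z[c_1,\ldots,c_n]\qquad\text{or}\qquad R_{n,m}\coloneqq\Lambda(A)\otimes\Lambda(B).\]

Under the usual genericity assumptions, the Giambelli--Thom--Porteous formula \cite{Porteous} expresses the class of $D_r(\varphi)$ as the Schur polynomial $s_{(m-r)^k}(A-B)$. In the early 1980s, T.~J\'ozefiak--A.~Lascoux--P.~Pragacz \cite{JLP} and J.~Harris--L.~Tu \cite{HT} treated maps $E^*\to E$ that are symmetric or skew-symmetric, with $r$ even in the latter case. The classes are the Schur $Q$- and $P$-polynomials $Q_{\rho_k}(A)$ and $P_{\rho_{k-1}}(A)$, where $\rho_k=(k,k-1,\ldots,1)$.

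In 1988, P.~Pragacz \cite{P88} determined \emph{all} polynomials that are carried by these loci. A polynomial $g\in R_{n,m}$ is \emph{universally supported} on $D_r$ if, for every $M$, every $\varphi$, and every class $\alpha$ in the Chow group of $M$, the class $g\cap\alpha$ is pushed forward from $D_r(\varphi)$. These polynomials form an ideal $\I_r\subseteq R_{n,m}$. Allowing only symmetric, or only skew-symmetric, maps gives ideals $\I_r^{s}$ and $\I_r^{as}$ of $R_n$. In the statement below, $b^a$ is the rectangle with $a$ rows of length $b$, and partitions are added row by row.

\begin{theorem}[{\cite{P88}; see \cite[Proposition~1.4]{P96}}]\label{thm:Pragacz}
One has
\begin{align}
\I_r&=\big(s_{(m-r)^k+\lambda}(A-B)\mid \lambda\subseteq r^k\big),\label{eqn:genlist}\\
\I_r^{s}&=\big(Q_{\rho_k+\lambda}(A)\mid \lambda\subseteq r^k\big),\label{eqn:symlist}\\
\I_r^{as}&=\big(P_{\rho_{k-1}+\lambda}(A)\mid \lambda\subseteq r^k\big)\qquad(r\text{ even}).\label{eqn:skewlist}
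\end{align}
\end{theorem}

We use geometry only through this theorem, so the reader may take it as the definition of the three ideals. They also arise in elimination theory, as generalizations of the resultant (see \cite[Section~1]{P96}), and in the theory of Thom polynomials \cite{FR}.

Each list has $\binom nr$ members. In 1996, Pragacz \cite[after Proposition~1.4]{P96} recorded the following as an open problem, assuming $m\geq n$ in (\ref{eqn:genlist}):
\begin{center}
\emph{Are the generating sets {\rm(\ref{eqn:genlist})}, {\rm(\ref{eqn:symlist})} and {\rm(\ref{eqn:skewlist})} minimal?}
\end{center}
In the same place he asks for explicit $\Z$-bases of $\I_r^s$ and $\I_r^{as}$, to accompany the basis of $\I_r$ in \cite[Proposition~6.2]{P88}. To our knowledge, neither problem has been resolved since.

The closest earlier result concerns the cohomology ring of a Grassmannian. In 2011, V.~Reiner--A.~Woo--A.~Yong \cite{RWY} gave generators for the ideal spanned by the Schubert classes whose partitions contain a fixed rectangle. A.~St.~Dizier--A.~Yong \cite{SY} proved that these generators are minimal, by splitting off the rectangle and applying the antipode of the ring of symmetric functions. Splitting off the rectangle is also a step in Section~\ref{sec:generic}. Their theorem does not cover (\ref{eqn:genlist}), where a relation may use the Chern classes of $E$ and $F$ separately, and it does not involve $Q$- or $P$-polynomials.

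\subsection{The main results}
We prove minimality in a strong form. Let $\m$ denote the ideal of $R_n$ or $R_{n,m}$ generated by the homogeneous elements of positive degree.

\begin{definition}
Homogeneous elements $g_1,\ldots,g_N$ of a homogeneous ideal $I$ \emph{minimally generate} $I$ if their classes form a $\Z$-basis of $I/\m I$.
\end{definition}

Such elements do generate $I$, by the graded Nakayama lemma. Moreover, every generating set of $I$, homogeneous or not, spans $I/\m I$ and so has at least $N$ members. For a partition $\mu$, write $2\mu=(2\mu_1,2\mu_2,\ldots)$.

\begin{theorem}\label{thm:main}
Let $k=n-r$.
\begin{itemize}
\item[(I)] The ideal $\I_r$ is minimally generated by
\[\{s_{(m-r)^k+\lambda}(A-B)\mid \lambda\subseteq r^{\min(m,n)-r}\}.\]
\item[(II)] The ideal $\I_r^s$ is minimally generated by
\[\{Q_{\rho_k+2\mu}(A)\mid \mu\subseteq \lfloor r/2\rfloor^{\lceil k/2\rceil}\}.\]
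\item[(III)] For $r$ even, the ideal $\I_r^{as}$ is minimally generated by
\[\{P_{\rho_{k-1}+2\mu}(A)\mid \mu\subseteq (r/2)^{\lfloor k/2\rfloor}\}.\]
\end{itemize}
\end{theorem}

Thus (\ref{eqn:genlist}) is minimal when $m\geq n$. The sets in (II) and (III) are sublists of (\ref{eqn:symlist}) and (\ref{eqn:skewlist}) that omit $\lambda=(1)$. Hence those two lists are minimal only when $r=0$. For $n=4s$ and $r=2s$, they have $\binom{4s}{2s}$ members, of which exactly $\binom{2s}{s}$ are needed.

Our second theorem supplies the bases. Recall that a partition $\nu$ is \emph{strict} if its nonzero parts are distinct; we write $\ell(\nu)$ for their number.

\begin{theorem}\label{thm:basis}
The products
\begin{equation}\label{eqn:basis}
P_\nu(A)\,c_2^{\alpha_1}c_4^{\alpha_2}\cdots c_{2b}^{\alpha_b},\qquad b=\Big\lfloor \frac{n-\ell(\nu)}{2}\Big\rfloor,
\end{equation}
where $\nu$ is strict, $\ell(\nu)\leq n$, and $\alpha_1,\ldots,\alpha_b\geq 0$, form a $\Z$-basis of $R_n$. Those with $\ell(\nu)\geq k-1$ form a $\Z$-basis of $\I_r^{as}$. Those with $\ell(\nu)\geq k$, multiplied by $2^k$, form a $\Z$-basis of $\I_r^s$.
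\end{theorem}

The method also determines all higher Betti numbers of the three ideals (Corollary~\ref{cor:betti}).

\subsection{Organization}
Section~\ref{sec:setup} collects the facts about symmetric polynomials that we need and gives a criterion for minimality. The criterion has two inputs: an upper bound on the number of generators, and a map from $I/\m I$ onto the cohomology of a Grassmannian.

Section~\ref{sec:generic} provides both inputs for $\I_r$. Section~\ref{sec:P} does so for $P$-polynomials. The key step there is the upper bound, Proposition~\ref{prop:halving}. It comes from separating the total Chern class into its even and odd parts. In Section~\ref{sec:conclusion} we remove a parity restriction and finish the proofs.

\section{Setting up the minimality criterion}\label{sec:setup}

For a finite set of variables $X$, put $e_X(t)=\prod_{x\in X}(1+xt)=\sum_i e_i(X)t^i$. In particular $c_i=e_i(A)$. Define
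\[\sum_i h_i(X-Y)t^i=\frac{\prod_{y\in Y}(1-yt)}{\prod_{x\in X}(1-xt)},\qquad s_\nu(X-Y)=\det\big(h_{\nu_i-i+j}(X-Y)\big),\]
with $h_i=0$ for $i<0$. Taking $Y=\emptyset$ gives the usual $h_i(X)$ and $s_\nu(X)$. We use three standard facts.

\smallskip\noindent
\textbf{(F1)} (See \cite[Chapter~14]{Fulton}.) Let $|W|=a$ and $|Z|=b$. Then $\Lambda(W)\otimes\Lambda(Z)$ is a free $\Lambda(W\cup Z)$-module with basis $\{s_\lambda(W)\mid\lambda\subseteq b^a\}$. Let $H_{a,b}$ be its quotient by the relation $e_W(t)e_Z(t)=1$; this is the cohomology ring of a Grassmannian. The same $\binom{a+b}{b}$ Schur polynomials form a $\Z$-basis of $H_{a,b}$, and every other $s_\lambda(W)$ vanishes in $H_{a,b}$.

\smallskip\noindent
\textbf{(F2)} (\cite{BR}; \cite[I.3, Example~23]{Macdonald}.) Let $|X|=p$ and $|Y|=q$. Then $s_\nu(X-Y)=0$ if $\nu_{p+1}>q$. If $\ell(\lambda)\leq p$, then
\[s_{q^p+\lambda}(X-Y)=\Res(X,Y)\,s_\lambda(X),\qquad\text{where }\Res(X,Y)=\prod_{x\in X,\,y\in Y}(x-y).\]

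\smallskip\noindent
\textbf{(F3)} (\cite[III.2 and III.8]{Macdonald}.) For $\nu$ strict, $P_\nu(X)\in\Lambda(X)$ is homogeneous of degree $|\nu|$, and $Q_\nu=2^{\ell(\nu)}P_\nu$. One has $P_\nu(X)=0$ if $\ell(\nu)>|X|$, and
\[P_\nu(X\cup\{0\})=P_\nu(X\cup\{z,-z\})=P_\nu(X).\]
If $X=\{x_1,\ldots,x_p\}$ and $\ell(\lambda)\leq p$, then
\[P_{\rho_{p-1}+\lambda}(X)=\Delta(X)\,s_\lambda(X),\qquad\text{where }\Delta(X)=\prod_{i<j}(x_i+x_j).\]
Here $\rho_0=\rho_{-1}=\emptyset$.

\begin{lemma}\label{lem:criterion}
Let $I$ be a homogeneous ideal that can be generated by $N$ elements, not necessarily homogeneous. Let $\theta:I\to\Z^N$ be an additive map with $\theta(\m I)=0$. If $g_1,\ldots,g_N\in I$ are homogeneous and $\theta(g_1),\ldots,\theta(g_N)$ is a basis of $\Z^N$, then $g_1,\ldots,g_N$ minimally generate $I$.
\end{lemma}
\begin{proof}
The hypotheses give surjections $\Z^N\to I/\m I\to\Z^N$, the second induced by $\theta$. A surjective endomorphism of $\Z^N$ is bijective. Hence both maps are isomorphisms.
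\end{proof}

\section{Generic maps}\label{sec:generic}

For $0\leq r\leq\min(m,n)$, take sets of variables with $|X|=n-r$, $|Y|=m-r$, and $|Z|=r$. Substituting $A\mapsto X\cup Z$ and $B\mapsto Y\cup Z$ defines a ring homomorphism
\[\psi_r:R_{n,m}\to T_r\coloneqq\Lambda(X)\otimes\Lambda(Y)\otimes\Lambda(Z).\]
It sends $s_\nu(A-B)$ to $s_\nu(X-Y)$.

\begin{lemma}\label{lem:span}
As an $R_{n,m}$-module, $T_r$ is generated by $\{s_\lambda(X)\mid\lambda\subseteq r^{n-r}\}$.
\end{lemma}
\begin{proof}
Since $e_Y(t)=\psi_r(e_B(t))/e_Z(t)$, the ring $T_r$ is generated by $\Lambda(X)\otimes\Lambda(Z)$ and $\psi_r(\Lambda(B))$. Now apply (F1) to $\Lambda(X)\otimes\Lambda(Z)$.
\end{proof}

Consider the $n\times k$ Hankel matrix
\begin{equation}\label{eqn:hankel}
M_k=\big(h_{m-n+i+j-1}(A-B)\big)_{1\leq i\leq n,\ 1\leq j\leq k}.
\end{equation}
For $\lambda\subseteq r^k$, its minor on the rows $\lambda_p+k-p+1$ ($1\leq p\leq k$) is $\pm s_{(m-r)^k+\lambda}(A-B)$. So $\I_r$ is the ideal of maximal minors of $M_k$. As $M_k$ consists of the first $k$ columns of $M_{k+1}$, Laplace expansion gives $\I_{r-1}\subseteq\I_r$.

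The next statement is Pragacz's interpretation of $\I_r$ as a generalized resultant (see \cite[Section~1]{P96}). We include a short proof.

\begin{proposition}\label{prop:kernel}
For $0\leq r<\min(m,n)$, one has $\I_r=\ker\psi_{r+1}$.
\end{proposition}
\begin{proof}
By (F2), $\psi_{r+1}$ kills the generators of $\I_r$, and
\begin{equation}\label{eqn:psi}
\psi_r\big(s_{(m-r)^k+\lambda}(A-B)\big)=\Res(X,Y)\,s_\lambda(X).
\end{equation}
Conversely, let $g\in\ker\psi_{r+1}$. Then $\psi_r(g)$ vanishes when a variable of $X$ is set equal to a variable of $Y$. The factors $x-y$ are pairwise non-associate primes, so $\psi_r(g)\in\Res(X,Y)\,T_r$. By Lemma~\ref{lem:span} and (\ref{eqn:psi}), there is $g'\in\I_r$ with $g-g'\in\ker\psi_r$. If $r=0$, this kernel is zero. Otherwise it is $\I_{r-1}\subseteq\I_r$, by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(I)]
Let $a=\min(m,n)-r$. The description of $\I_r$ in Proposition~\ref{prop:kernel} is symmetric in $A$ and $B$. Hence $\I_r$ can be generated by $\binom nr$ elements and also by $\binom mr$ elements. The smaller of these numbers is $\binom{a+r}{r}$, the rank of $H_{a,r}$.

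Because $|X|\geq a$ and $|Y|\geq a$, there is a ring homomorphism $\eta:T_r\to H_{a,r}$ with
\[e_X(t)\mapsto e_W(t),\qquad e_Y(t)\mapsto e_W(t),\qquad e_Z(t)\mapsto e_Z(t).\]
The composite $\eta\psi_r$ sends both $e_A(t)$ and $e_B(t)$ to $e_W(t)e_Z(t)=1$, so it kills $\m$. By (\ref{eqn:psi}) we may define
\[\theta:\I_r\to H_{a,r},\qquad \theta(g)=\eta\big(\psi_r(g)/\Res(X,Y)\big).\]
Then $\theta(\m\I_r)=0$, and $\theta$ sends $s_{(m-r)^k+\lambda}(A-B)$ to $s_\lambda(W)$. For $\lambda\subseteq r^a$ these images form a basis, by (F1). Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Ideals of Schur $P$-polynomials}\label{sec:P}

We treat the symmetric and skew-symmetric cases together, through one family of ideals.

\begin{definition}
For $0\leq\ell\leq n$, let $J_{n,\ell}\subseteq R_n$ be the ideal generated by all $P_\nu(A)$ with $\nu$ strict and $\ell(\nu)\geq\ell$.
\end{definition}

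\subsection{Additive bases}
For $0\leq b\leq\lfloor n/2\rfloor$, let $p=n-2b$ and $X=\{x_1,\ldots,x_p\}$. Let $q(u)=1+q_1u+\cdots+q_bu^b$ have indeterminate coefficients, and define
\[\phi_b:R_n\to U_b\coloneqq\Lambda(X)[q_1,\ldots,q_b],\qquad e_A(t)\mapsto e_X(t)\,q(t^2).\]
Writing $q(u)=\prod_{i=1}^b(1-z_i^2u)$ exhibits $\phi_b$ as the substitution $A\mapsto X\cup\{\pm z_1,\ldots,\pm z_b\}$. By (F3),
\begin{equation}\label{eqn:phi}
\phi_b(P_\nu(A))=P_\nu(X).
\end{equation}
Substitutions of this kind are also behind the resultant interpretations of $\I_r^s$ and $\I_r^{as}$ mentioned in \cite[Section~1]{P96}.

Put $K_b=\ker\phi_b$ and $K_{\lfloor n/2\rfloor+1}=R_n$. Note that $K_0=0$. Let $\B_b$ be the family of products (\ref{eqn:basis}) with the given value of $b$, that is, with $\ell(\nu)\in\{p-1,p\}$.

\begin{lemma}\label{lem:layers}
For $0\leq b\leq\lfloor n/2\rfloor$, one has $K_b\subseteq K_{b+1}$ and $\B_b\subseteq K_{b+1}$. The map $\phi_b$ induces an isomorphism $K_{b+1}/K_b\cong\Delta(X)\,U_b$, which carries $\B_b$ to a $\Z$-basis.
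\end{lemma}
\begin{proof}
We first check the two inclusions, together with $\phi_b(K_{b+1})\subseteq\Delta(X)\,U_b$. If $p\leq1$, then $K_{b+1}=R_n$ and $\Delta(X)=1$, so all three are trivial.

Let $p\geq2$. Then $\phi_{b+1}$ is obtained from $\phi_b$ by setting $x_{p-1}=z_{b+1}$ and $x_p=-z_{b+1}$. Hence $K_b\subseteq K_{b+1}$. Moreover, for $g\in K_{b+1}$, the polynomial $\phi_b(g)$ is divisible by $x_{p-1}+x_p$. By symmetry it is divisible by every $x_i+x_j$ with $i<j$, so it lies in $\Delta(X)\,U_b$. Finally, $\phi_{b+1}$ kills $\B_b$, because $P_\nu$ vanishes in $p-2$ variables when $\ell(\nu)\geq p-1$.

It remains to see that $\phi_b(\B_b)$ is a basis of $\Delta(X)\,U_b$. For $1\leq i\leq b$, we have
\[\phi_b(c_{2i})=q_i+e_2(X)q_{i-1}+\cdots+e_{2i}(X).\]
Therefore $U_b$ is a polynomial ring over $\Lambda(X)$ in $\phi_b(c_2),\ldots,\phi_b(c_{2b})$. The strict partitions $\nu$ with $\ell(\nu)\in\{p-1,p\}$ are exactly the partitions $\rho_{p-1}+\lambda$ with $\ell(\lambda)\leq p$. By (\ref{eqn:phi}) and (F3), the corresponding $P_\nu(A)$ map to $\Delta(X)s_\lambda(X)$. These $s_\lambda(X)$ form a basis of $\Lambda(X)$, as required.
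\end{proof}

\begin{proposition}\label{prop:Jbasis}
The products {\rm(\ref{eqn:basis})} with $\ell(\nu)\geq\ell$ form a $\Z$-basis of $J_{n,\ell}$. If $\ell=n-2b-1\geq1$, then $J_{n,\ell}=\ker\phi_{b+1}$.
\end{proposition}
\begin{proof}
Let $L_\ell$ be the span of the products in question. It is contained in $J_{n,\ell}$ and contains the generators of $J_{n,\ell}$. By Lemma~\ref{lem:layers} and induction, $\B_0\cup\cdots\cup\B_b$ is a basis of $K_{b+1}$. In particular all the products are linearly independent, and $L_0=R_n=J_{n,0}$.

If $\ell=n-2b-1$, then $L_\ell=K_{b+1}$ is an ideal, so it equals $J_{n,\ell}$.

Now let $\ell=n-2b=p\geq1$. A partition $\nu=\rho_{p-1}+\lambda$ has $p$ parts exactly when $\lambda_p\geq1$. The $s_\lambda(X)$ with $\lambda_p\geq1$ form a basis of $e_p(X)\Lambda(X)$. Hence $\phi_b(L_\ell)=e_p(X)\Delta(X)\,U_b$. This is an ideal of $U_b$ containing the images of the generators of $J_{n,\ell}$. Therefore $J_{n,\ell}\subseteq L_\ell+K_b$. Since $K_b\subseteq L_\ell$, we are done.
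\end{proof}

\subsection{Even and odd parts}
For the rest of this section, assume that $\ell\geq1$ and that $n-\ell$ is odd. Put
\[p=\ell+1,\qquad a=\lfloor p/2\rfloor=\lceil\ell/2\rceil,\qquad b=(n-p)/2.\]
Then $a\geq1$ and $a+b=\lfloor n/2\rfloor$.

As in the Routh--Hurwitz criterion, split a polynomial into its even and odd parts:
\[e_A(t)=c^{\rm ev}(t^2)+t\,c^{\rm od}(t^2).\]
Let $A'$ and $B'$ be sets of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ variables. Define a ring homomorphism $\sigma_n:R_{\lfloor n/2\rfloor,\lceil n/2\rceil}\to R_n$ by
\[e_{A'}(u)\mapsto c^{\rm ev}(u),\qquad e_{B'}(u)\mapsto c^{\rm ev}(u)+u\,c^{\rm od}(u).\]
In other words, $e_i(A')\mapsto c_{2i}$ and $e_i(B')\mapsto c_{2i}+c_{2i-1}$, where $c_{n+1}=0$. So $\sigma_n$ is an isomorphism, and it carries $\m$ onto $\m$. It does not respect the gradings, which is why Lemma~\ref{lem:criterion} allows inhomogeneous generators.

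\begin{proposition}\label{prop:halving}
The isomorphism $\sigma_n$ carries the ideal $\I_b$ of $R_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ onto $J_{n,\ell}$. In particular, $J_{n,\ell}$ can be generated by $\binom{a+b}{b}$ elements.
\end{proposition}
\begin{proof}
We have $b<\lfloor n/2\rfloor$. By Propositions~\ref{prop:kernel} and~\ref{prop:Jbasis}, the two ideals are $\ker\psi_{b+1}$ and $\ker\phi_{b+1}$.

Let $n'=n-2b-2$. The targets of these two maps are
\[T_{b+1}=R_{\lfloor n'/2\rfloor,\lceil n'/2\rceil}\otimes\Lambda(Z)\qquad\text{and}\qquad U_{b+1}=R_{n'}[q_1,\ldots,q_{b+1}],\]
where $|Z|=b+1$. Let $\tau:T_{b+1}\to U_{b+1}$ be the isomorphism that is $\sigma_{n'}$ on the first factor and sends $e_Z(u)$ to $q(u)$.

Multiplying a polynomial in $t$ by $q(t^2)$ multiplies both its even part and its odd part by $q(u)$. Therefore $\phi_{b+1}\sigma_n$ and $\tau\psi_{b+1}$ agree on $e_{A'}(u)$ and on $e_{B'}(u)$. Hence they are equal, and $\sigma_n$ matches the two kernels. The count follows from (\ref{eqn:genlist}).
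\end{proof}

Proposition~\ref{prop:halving} bounds the number of generators, but the generators it produces are not $P$-polynomials. The following computation shows which $P$-polynomials to take.

\begin{proposition}\label{prop:odd}
If $\ell\geq1$ and $n-\ell$ is odd, then $\{P_{\rho_\ell+2\mu}(A)\mid\mu\subseteq b^a\}$ minimally generates $J_{n,\ell}$.
\end{proposition}
\begin{proof}
Since $2a\leq p=|X|$, there is a ring homomorphism $\eta:U_b\to H_{a,b}$ with
\[e_X(t)\mapsto e_W(-t^2),\qquad q(u)\mapsto e_Z(-u).\]
The composite $\eta\phi_b$ sends $e_A(t)$ to $e_W(-t^2)e_Z(-t^2)=1$, so it kills $\m$. As $J_{n,\ell}=K_{b+1}$, Lemma~\ref{lem:layers} lets us define
\[\theta:J_{n,\ell}\to H_{a,b},\qquad\theta(g)=\eta\big(\phi_b(g)/\Delta(X)\big).\]
Then $\theta(\m J_{n,\ell})=0$. By (\ref{eqn:phi}) and (F3), $\theta(P_{\rho_\ell+2\mu}(A))=\eta(s_{2\mu}(X))$.

The identity $\sum_i h_i(X)t^i=1/e_X(-t)$ gives
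\[\eta(h_{2i}(X))=h_i(W)\qquad\text{and}\qquad\eta(h_{2i+1}(X))=0.\]
Apply $\eta$ to the determinant $s_{2\mu}(X)=\det\big(h_{2\mu_i-i+j}(X)\big)_{1\leq i,j\leq a}$. Only the entries with $i\equiv j\pmod 2$ survive. Listing the odd indices first, in both rows and columns, makes the matrix block diagonal, and we obtain
\[\eta(s_{2\mu}(X))=s_{(\mu_1,\mu_3,\ldots)}(W)\;s_{(\mu_2,\mu_4,\ldots)}(W).\]

By the Littlewood--Richardson rule, a product $s_\alpha s_\beta$ equals $s_{\alpha\cup\beta}$ plus Schur functions whose partitions strictly dominate $\alpha\cup\beta$. Here $\alpha\cup\beta$ is obtained by merging the parts of $\alpha$ and $\beta$; in our case it is $\mu$. Partitions not contained in $b^a$ contribute zero in $H_{a,b}$. So the elements $\eta(s_{2\mu}(X))$ with $\mu\subseteq b^a$ are unitriangularly related to the basis in (F1), and they form a basis of $H_{a,b}$. Now apply Lemma~\ref{lem:criterion}, using Proposition~\ref{prop:halving}.
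\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

When $n-\ell$ is even, $J_{n,\ell}$ need not be prime, so it cannot be treated as a kernel in the same way. We add one variable instead.

\begin{lemma}\label{lem:even}
Suppose $1\leq\ell\leq n$ and $n-\ell$ is even. Then setting $c_{n+1}=0$ induces an isomorphism
\[J_{n+1,\ell}/c_{n+1}J_{n+1,\ell}\cong J_{n,\ell}.\]
\end{lemma}
\begin{proof}
By (F3), the map $R_{n+1}\to R_n$ sends each $P_\nu$ to $P_\nu$. It therefore maps $J_{n+1,\ell}$ onto $J_{n,\ell}$, with kernel $J_{n+1,\ell}\cap(c_{n+1})$.

Let $b=(n-\ell)/2$. By Proposition~\ref{prop:Jbasis}, applied in $n+1$ variables, $J_{n+1,\ell}$ is the kernel of the map $\phi_{b+1}$ to an integral domain. It is thus prime. It does not contain $c_{n+1}$, because $\phi_{b+1}(c_{n+1})=e_{\ell-1}(X)\,q_{b+1}$ with $|X|=\ell-1$, and this is nonzero. Hence $J_{n+1,\ell}\cap(c_{n+1})=c_{n+1}J_{n+1,\ell}$.
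\end{proof}

\begin{theorem}\label{thm:J}
For $0\leq\ell\leq n$, the ideal $J_{n,\ell}$ is minimally generated by
\[\{P_{\rho_\ell+2\mu}(A)\mid\mu\subseteq b^a\},\qquad\text{where }a=\lceil\ell/2\rceil\text{ and }b=\lfloor(n-\ell)/2\rfloor.\]
\end{theorem}
\begin{proof}
For $\ell=0$ the set is $\{1\}$ and $J_{n,0}=R_n$. For $\ell\geq1$ and $n-\ell$ odd, this is Proposition~\ref{prop:odd}.

Let $\ell\geq1$ and $n-\ell$ be even. Lemma~\ref{lem:even} gives an isomorphism $J_{n+1,\ell}/\m J_{n+1,\ell}\cong J_{n,\ell}/\m J_{n,\ell}$ that takes $P_\nu$ to $P_\nu$. Replacing $n$ by $n+1$ changes neither $a$ nor $b$. So the claim follows from Proposition~\ref{prop:odd} for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(II), (III) and Theorem~\ref{thm:basis}]
Let $r$ be even. Every member of the list (\ref{eqn:skewlist}) lies in $J_{n,k-1}$. For $\ell=k-1$, Theorem~\ref{thm:J} has $a=\lfloor k/2\rfloor$ and $b=r/2$, and its generators belong to that list. Hence
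\[\I_r^{as}=J_{n,k-1},\]
and (III) follows.

Now let $r$ be arbitrary. Each partition $\rho_k+\lambda$ in (\ref{eqn:symlist}) has exactly $k$ parts, so $Q_{\rho_k+\lambda}=2^kP_{\rho_k+\lambda}$ lies in $2^kJ_{n,k}$. For $\ell=k$, Theorem~\ref{thm:J} has $a=\lceil k/2\rceil$ and $b=\lfloor r/2\rfloor$. Its generators, multiplied by $2^k$, belong to the list (\ref{eqn:symlist}). Hence
\[\I_r^s=2^kJ_{n,k}.\]
Multiplication by $2^k$ is an isomorphism of $R_n$-modules from $J_{n,k}$ to $\I_r^s$, and (II) follows.

Theorem~\ref{thm:basis} now follows from these two equalities and Proposition~\ref{prop:Jbasis}.
\end{proof}

\begin{example}
Consider symmetric maps with $n=4$ and $r=2$. The list (\ref{eqn:symlist}) consists of
\[Q_{21},\quad Q_{31},\quad Q_{41},\quad Q_{32},\quad Q_{42},\quad Q_{43}.\]
Theorem~\ref{thm:main} keeps only $Q_{21}$ and $Q_{41}$. One computes
\[P_{21}=c_1c_2-c_3,\qquad P_{31}=c_1P_{21},\qquad P_{41}=(c_1^2-c_2)P_{21}+c_1c_4.\]
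Thus $\I_2^s=\big(4(c_1c_2-c_3),\ 4c_1c_4\big)$.
\end{example}

The same reductions determine the higher syzygies.

\begin{corollary}\label{cor:betti}
Let $I$ be one of the three ideals of Theorem~\ref{thm:main}, and let $R$ be its ambient ring. Let $b^a$ be the rectangle that indexes its minimal generators there, and assume $a\geq1$. Then $\Tor_i^R(I,R/\m)$ is a free abelian group of rank
\[\binom{a+b}{a+i}\binom{a+i-1}{i}\qquad\text{for every }i\geq0.\]
\end{corollary}
\begin{proof}
First let $I=\I_r$. By symmetry we may assume $m\geq n$, so that $a=k$ and $b=r$. By Proposition~\ref{prop:kernel} and Lemma~\ref{lem:span}, $R/I$ is a subring of $T_{r+1}$ over which $T_{r+1}$ is finite. The ring $T_{r+1}$ is a polynomial ring over $\Z$ in $m+n-r-1$ variables. So $I$ is a prime of height $r+1$, and hence of grade $r+1=n-k+1$.

It follows that the Eagon--Northcott complex of the matrix (\ref{eqn:hankel}) resolves $R/I$; see \cite[Theorem~A2.10]{Eisenbud}. Since $m\geq n$, the entries of that matrix lie in $\m$, and so do the entries of the differentials. The term in position $i+1$ has rank $\binom{n}{k+i}\binom{k+i-1}{i}$, which proves the claim for $\I_r$.

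The other two ideals are isomorphic, as modules, to ideals $J_{n,\ell}$ with $\ell\geq1$. If $n-\ell$ is odd, transport the resolution by $\sigma_n$, using Proposition~\ref{prop:halving}. If $n-\ell$ is even, take this resolution of $J_{n+1,\ell}$ and reduce it modulo $c_{n+1}$. It stays exact, because $c_{n+1}$ is a nonzerodivisor on $R_{n+1}$ and on $J_{n+1,\ell}$. By Lemma~\ref{lem:even}, it resolves $J_{n,\ell}$.
\end{proof}

\begin{remark}
The quotients $R_{n,m}/\I_r$ and $R_n/J_{n,\ell}$ are torsion-free, by Propositions~\ref{prop:kernel} and~\ref{prop:Jbasis}. So Theorems~\ref{thm:main} and~\ref{thm:basis} and Corollary~\ref{cor:betti} remain true with coefficients in any field. The one exception is $\I_r^s$ in characteristic $2$, where its image is zero.
\end{remark}

\end{document}
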